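\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\B}{\mathbb B}
\newcommand{\Sph}{\mathbb S}
\newcommand{\A}{\mathscr A}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\pair}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[A note on Lindberg's duality mapping theorem]{A note on the duality mapping of quadratic compensated compactness quantities}
\author{Claude}
\date{Autonomous unpublished manuscript}

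\begin{abstract}
In his work on the Jacobian problem of Coifman, Lions, Meyer and Semmes, Lindberg attached a norm to each of a large class of quadratic operators and proved a six-part theorem on its duality mapping. We derive all six parts from one elementary spectral gap estimate. The proof also removes the extra assumption under which three of the parts were stated. In addition, we give a short proof of his uniqueness theorem for minimum norm solutions.
\end{abstract}

\maketitle

\section{Introduction}
Cancellation places many nonlinear differential expressions in the real Hardy space $\mathcal H^1(\R^n)$, although their size alone would only place them in $L^1(\R^n)$. The model example, due to Coifman, Lions, Meyer and Semmes~\cite{CLMS93}, is the Jacobian $Ju=\det Du$ of a map $u\in\dot W^{1,n}(\R^n,\R^n)$, $n\ge2$. They also proved that every function in $\mathcal H^1(\R^n)$ is the sum of a series of Jacobians, and they asked whether one term is enough. A recent preprint of Suragan~\cite{Sur26} gives a negative answer.

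It remains of interest to know which data do admit a solution of controlled norm, and when the smallest solution is unique. Lindberg studied these questions through the geometry of a suitably renormed Hardy space, first for the planar Jacobian~\cite{Lin15} and then for general quadratic operators~\cite{Lin22}. The purpose of this note is to give a simpler proof of the main theorem of the latter paper, \cite[Theorem 1.9]{Lin22}, and of its companion \cite[Theorem 1.10]{Lin22}.

\subsection{The mathematical setting}
The framework and notation come from~\cite{Lin22}. Let $X\neq\{0\}$ be a real Banach space and $H$ a Hilbert space over $\K\in\{\R,\C\}$. The closed unit ball and the unit sphere of a normed space $Z$ are written $\B_Z$ and $\Sph_Z$.

\begin{assumption}\label{a:main}
We are given a real-linear map $b\mapsto T_b$ from $X$ into the compact self-adjoint operators on $H$ such that
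\begin{enumerate}[(i)]
\item $\norm{b}_{X_Q}\coloneqq\norm{T_b}_{H\to H}$ is an equivalent norm on $X$,
\item $\norm{T_b}_{H\to H}=\sup_{\omega\in\Sph_H}\pair{T_b\omega}{\omega}$ for all $b\in X$.
\end{enumerate}
\end{assumption}

This is what \cite[Assumptions 1.2--1.3]{Lin22} say about $b\in X$. In~\cite{Lin22} it is also required that $X^*$ be separable and that $T_b$ be defined for $b\in X^{**}$; we need neither. The space $X$ with the new norm is denoted by $X_Q$, and its dual by $X_Q^*$.

\begin{definition}
The quadratic operator $Q\colon H\to X_Q^*$ and its derivative are given by
\[
\pair{b}{Q\omega}\coloneqq\pair{T_b\omega}{\omega},\qquad
Q'_\omega\gamma=Q(\omega+\gamma)-Q\omega-Q\gamma.
\]
We set $\A\coloneqq\{\omega\in\Sph_H\colon\norm{Q\omega}_{X_Q^*}=1\}$. The \emph{duality mapping} and the set of \emph{norm-attaining} functionals are
\[
D(b)\coloneqq\{f\in\Sph_{X_Q^*}\colon\pair bf=1\}\quad(b\in\Sph_{X_Q}),\qquad
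\mathit{NA}\coloneqq\bigcup_{b\in\Sph_{X_Q}}D(b).
\]
\end{definition}

In the examples, $T_b$ is built from commutators of $b$ with singular integrals. For the planar Jacobian one takes $X=\operatorname{CMO}(\C)$, $X^*=\mathcal H^1(\C)$, $H=L^2(\C,\C)$ and $Q\omega=|\mathcal S\omega|^2-|\omega|^2$, with $\mathcal S$ the Beurling transform; then $Q(u_{\bar z})=Ju$. See \cite[\S3]{Lin22} for this and other examples.

The Jacobian also satisfies the following condition, which is \cite[Assumption 1.8]{Lin22}. We use it only in the uniqueness theorem.

\begin{assumption}\label{a:extra}
There are no $\omega,\gamma\in\A$ such that $Q\omega=Q\gamma$ and $Q'_\omega(c\gamma)=0$ for all $c\in\Sph_\K$.
\end{assumption}

\subsection{Main results}
The map $D$ is called \emph{cusco} if its values are non-empty, convex and norm compact and it is norm-to-norm upper semicontinuous. The last condition means that a norm open set containing $D(b)$ also contains $D(a)$ for all $a\in\Sph_{X_Q}$ close to $b$.

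\begin{theorem}\label{t:duality}
Suppose Assumption \ref{a:main} holds.
\begin{enumerate}[\upshape(i)]
\item Each $D(b)$ is a convex set of finite affine dimension.
\item Each $D(b)\cap Q(\A)$ is a path-connected set containing $\ext(D(b))$.
\item On $Q(\A)$, the weak$^*$ topology agrees with the norm topology.
\item There is a dense, relatively open set $U\subset\Sph_{X_Q}$ such that at each $b\in U$ the norm of $X_Q$ is Fr\'echet differentiable and $D(b)=\{Q\omega\}$ with $\omega\in\A$.
\item The duality mapping is cusco.
\item On $\mathit{NA}$, and indeed on all of $\Sph_{X_Q^*}$, the weak$^*$ topology agrees with the norm topology.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.9]{Lin22}, where (iv)--(vi) are proved under the additional Assumption \ref{a:extra} and (vi) concerns $\mathit{NA}$ only. In particular, (iv)--(vi) now cover the G\^ateaux derivative of the planar Jacobian, which violates Assumption \ref{a:extra} \cite[\S5]{Lin22}. The next result is \cite[Theorem 1.10]{Lin22}.

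\begin{theorem}\label{t:uniqueness}
Under Assumptions \ref{a:main} and \ref{a:extra}, let $f$ be an extreme point of $\B_{X_Q^*}$. Then $f=Q\omega$ for some $\omega\in\A$, and the solutions of $Q\gamma=f$ of minimum norm are exactly the vectors $c\omega$, $c\in\Sph_\K$.
\end{theorem}

\subsection{Overall strategy and earlier work}
The proof of Theorem \ref{t:duality} in~\cite{Lin22} uses Godefroy's theorem on James boundaries, Milman's theorem, the Asplund--Lindenstrauss theorem and characterisations of upper semicontinuous duality mappings going back to~\cite{GGS78}. It combines them with Theorem \ref{t:uniqueness} and a series of weak compactness arguments. We replace all of this by Lemma \ref{l:gap}, which states that
\[
\delta\,\dist\bigl(f,\co Q(\Sph_F)\bigr)^2\le4(1-\pair bf)\qquad(b\in\Sph_{X_Q},\ f\in\B_{X_Q^*}),
\]
where $F$ is spanned by the eigenvectors of $T_b$ with eigenvalues above $1-\delta$. The point is that this inequality defines a weak$^*$ closed convex set of functionals $f$. It therefore suffices to check it for $f=Q\omega$, and there it is a two-line computation. The lemma is used in three ways.

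\smallskip
$\bullet$ For small $\delta$ it identifies $D(b)$ and shows that almost norming functionals are close to $D(b)$. This gives (i), (ii) and (v).

$\bullet$ For $\delta=1/2$ it shows that thin weak$^*$ slices of the dual ball are close to compact sets. This gives (iii) and (vi).

$\bullet$ Its first step compares the top eigenspaces of nearby operators. This gives (iv), with $U$ the set where their dimension is locally constant.

\smallskip
Several ingredients have a history. The description of $D(b)\cap Q(\A)$ by $\ker(I-T_b)$, the upper semicontinuity of the dimension of this kernel and the use of Milman's theorem for the existence part of Theorem \ref{t:uniqueness} are in~\cite{Lin22}. Inequality \eqref{e:vector} is essentially Eckart's estimate for Rayleigh quotients~\cite{Eck30}. Inequality \eqref{e:functional} is a relative of Winter's gentle measurement lemma~\cite{Win99} and of the curvature lemma of Vu and Lei \cite[Lemma 4.2]{VL13}. The first formula in \eqref{e:face} is a version of the known formula for the subdifferential of the largest eigenvalue or of the operator norm; see~\cite{Ove92,Sin20}. The proof of (iv) uses Kenderov's observation that a monotone map is single-valued where it is lower semicontinuous~\cite{Ken75}, and it ends with a quantitative form of \v Smulian's classical argument.

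The weak$^*$ Kadec--Klee property of the trace class~\cite{Ara81,Len90,Sim81}, together with its inheritance by duals of subspaces \cite[Proposition 1.1]{BV94}, offers another route to (iii) and (vi). None of the results just mentioned is assumed below. We rely only on the textbook facts recalled in \S\ref{s:preliminaries} and, for Theorem \ref{t:uniqueness}, on Milman's theorem. The proofs of the two theorems are independent of each other.

\section{Preliminaries}\label{s:preliminaries}
From now on Assumption \ref{a:main} is in force. Norms without subscripts are those of $X_Q$, $X_Q^*$ and $H$.

\subsection{The quadratic operator}
Clearly $Q(c\omega)=|c|^2Q\omega$ for $c\in\K$. Self-adjointness gives $\pair{b}{Q\omega-Q\gamma}=\operatorname{Re}\pair{T_b(\omega-\gamma)}{\omega+\gamma}$, and so
\begin{equation}\label{e:continuity}
\norm{Q\omega-Q\gamma}\le\norm{\omega-\gamma}\,\norm{\omega+\gamma}.
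\end{equation}
In particular, $Q$ is continuous and $\norm{Q\omega}\le\norm\omega^2$. Moreover,
\begin{equation}\label{e:hull}
\B_{X_Q^*}=\overline{\co}^{\,w^*}Q(\Sph_H).
\end{equation}
Indeed, if some $f\in\B_{X_Q^*}$ lay outside the right-hand side, the Hahn--Banach theorem would give $b\in X$ with $\pair bf>\sup_{\omega\in\Sph_H}\pair b{Q\omega}=\norm b$, which is impossible.

If $F\subset H$ is a finite-dimensional subspace, then $Q|_F$ is a polynomial in finitely many real coordinates, so $Q(F)$ spans a finite-dimensional space. In finite dimensions the convex hull of a compact set is compact. Hence $\co Q(\Sph_F)$ is norm compact and has finite affine dimension.

\subsection{Spectral subspaces}
Let $b\in\Sph_{X_Q}$. By the spectral theorem, $H$ has an orthonormal basis of eigenvectors of $T_b$, and only finitely many of them have eigenvalue above any given positive number. By Assumption \ref{a:main}(ii) the largest eigenvalue is $1$. Thus
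\[
E_b\coloneqq\ker(I-T_b)\neq\{0\},
\]
and for $0<\delta<1$ the space
\[
F_{b,\delta}\coloneqq\bigoplus_{\lambda>1-\delta}\ker(\lambda I-T_b)\supset E_b
\]
is finite-dimensional. We fix $\delta_b\in(0,1)$ so small that $F_{b,\delta_b}=E_b$.

\section{The spectral gap estimate}

\begin{lemma}\label{l:gap}
Let $b\in\Sph_{X_Q}$ and $0<\delta<1$. Let $P$ be the orthogonal projection onto $F=F_{b,\delta}$, and let $K$ be the compact convex set $\co Q(\Sph_F)$. Then
\begin{align}
\delta\,(1-\norm{P\omega}^2)&\le1-\pair b{Q\omega}&&\text{for all }\omega\in\Sph_H,\label{e:vector}\\
\delta\,\dist(f,K)^2&\le4(1-\pair bf)&&\text{for all }f\in\B_{X_Q^*}.\label{e:functional}
\end{align}
\end{lemma}

\begin{proof}
Let $\omega\in\Sph_H$ and write $P\omega=se$ with $s=\norm{P\omega}$ and $e\in\Sph_F$. Expanding $\omega$ in eigenvectors gives $\pair{T_b\omega}\omega\le s^2+(1-\delta)(1-s^2)$, which is \eqref{e:vector}. Since $\pair\omega e=s$, \eqref{e:continuity} yields
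\[
\norm{Q\omega-Qe}^2\le(2-2s)(2+2s)=4(1-s^2).
\]
Together with \eqref{e:vector}, this proves \eqref{e:functional} for $f\in Q(\Sph_H)$.

The function $\dist(\cdot,K)$ is non-negative and convex. It is weak$^*$ lower semicontinuous, because each sublevel set $K+r\B_{X_Q^*}$ is the sum of a weak$^*$ compact and a weak$^*$ closed set. The functionals satisfying \eqref{e:functional} therefore form a weak$^*$ closed convex set. By \eqref{e:hull}, this set contains $\B_{X_Q^*}$.
\end{proof}

When we vary $b$, we shall combine the lemma with the trivial bound
\begin{equation}\label{e:nearby}
1-\pair bf=\pair{a-b}f\le\norm{a-b}\qquad(a,b\in\Sph_{X_Q},\ f\in D(a)).
\end{equation}

\section{The proof of Theorem \ref{t:uniqueness}}
Milman's theorem \cite[Theorem 3.25]{Rud91} states that if a subset $C$ of a Hausdorff locally convex space and its closed convex hull are both compact, then $C$ contains the extreme points of that hull.

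\begin{proof}[Proof of Theorem \ref{t:uniqueness}]
As each $T_b$ is compact, $Q$ is weak-to-weak$^*$ continuous on $\B_H$, so $Q(\B_H)$ is weak$^*$ compact. By \eqref{e:hull} and Milman's theorem, $f\in Q(\B_H)$. Every solution of $Q\omega=f$ satisfies $\norm\omega^2\ge\norm f=1$. Hence minimum norm solutions exist, lie in $\A$ and are precisely the unit vectors in
\[
M\coloneqq\{\omega\in H\colon Q\omega=\norm\omega^2f\}.
\]

We show that $M$ is a linear subspace. It is closed under scalar multiplication. If $\omega,\gamma\in M$ and $\gamma\ne\pm\omega$, the parallelogram laws for $Q$ and $\norm\cdot^2$ give
\[
Q(\omega+\gamma)+Q(\omega-\gamma)=2Q\omega+2Q\gamma
=\bigl(\norm{\omega+\gamma}^2+\norm{\omega-\gamma}^2\bigr)f.
\]
This expresses $f$ as a convex combination, with positive weights, of the two points $Q(\omega\pm\gamma)/\norm{\omega\pm\gamma}^2\in\B_{X_Q^*}$. Both must equal $f$, and so $\omega+\gamma\in M$.

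If $M$ contained orthonormal vectors $\omega$ and $\gamma$, we would have $Q\omega=Q\gamma=f$ and $Q'_\omega(c\gamma)=2f-f-f=0$ for all $c\in\Sph_\K$. Assumption \ref{a:extra} forbids this, so $\dim M=1$.
\end{proof}

\section{The proof of Theorem \ref{t:duality}}

\subsection{Claims (i)--(iii)}
We begin by computing the duality mapping.

\begin{claim}\label{c:face}
For every $b\in\Sph_{X_Q}$ we have $\Sph_{E_b}\subset\A$ and
\begin{equation}\label{e:face}
D(b)=\co Q(\Sph_{E_b}),\qquad D(b)\cap Q(\A)=Q(\Sph_{E_b}).
\end{equation}
Consequently, \textup{(i)} and \textup{(ii)} hold.
\end{claim}

\begin{proof}
Every $f\in\co Q(\Sph_{E_b})$ satisfies $1=\pair bf\le\norm f\le1$. This gives $\Sph_{E_b}\subset\A$ and both inclusions ``$\supset$''. For the converse inclusions, take $\delta=\delta_b$ in Lemma \ref{l:gap}. If $f\in D(b)$, then $f\in\co Q(\Sph_{E_b})$ by \eqref{e:functional}. If $\omega\in\A$ and $Q\omega\in D(b)$, then $\omega\in E_b$ by \eqref{e:vector}.

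Thus $D(b)$ is non-empty, convex, compact and of finite affine dimension. Its extreme points lie in $Q(\Sph_{E_b})$, since any set contains the extreme points of its convex hull. Finally, $\Sph_{E_b}$ is either path-connected or a pair $\{e,-e\}$. As $Q$ is continuous and even, $Q(\Sph_{E_b})$ is path-connected in both cases.
\end{proof}

Both $Q(\A)$ and $\mathit{NA}$ are subsets of $\Sph_{X_Q^*}$, so the next claim gives (iii) and (vi) at once.

\begin{claim}\label{c:kadec}
The weak$^*$ and norm topologies agree on $\Sph_{X_Q^*}$.
\end{claim}

\begin{proof}
Given $f\in\Sph_{X_Q^*}$ and $\varepsilon>0$, choose $b\in\Sph_{X_Q}$ such that $f$ belongs to
\[
W\coloneqq\{g\in\Sph_{X_Q^*}\colon\pair bg>1-\varepsilon^2/8\}.
\]
By \eqref{e:functional} with $\delta=1/2$, the set $W$ lies within distance $\varepsilon$ of a norm compact set. It is therefore covered by finitely many closed balls of radius $2\varepsilon$. Remove from $W$ those balls that do not contain $f$. Closed balls are weak$^*$ closed, so what remains is a relatively weak$^*$ open neighbourhood of $f$. Each of its points $g$ shares a ball with $f$, and hence $\norm{g-f}\le4\varepsilon$.
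\end{proof}

\subsection{Claims (iv)--(vi)}
Part (vi) is contained in Claim \ref{c:kadec}, which leaves (iv) and (v). Let $U$ be the set of those $b\in\Sph_{X_Q}$ for which $a\mapsto\dim E_a$ is constant in a neighbourhood of $b$ in $\Sph_{X_Q}$. By definition, $U$ is relatively open.

\begin{claim}
The set $U$ is dense in $\Sph_{X_Q}$. If $b\in U$ and $e\in\Sph_{E_b}$, then $D(b)=\{Qe\}$ and the norm is Fr\'echet differentiable at $b$.
\end{claim}

\begin{proof}
Let $b\in\Sph_{X_Q}$ and let $P$ be the orthogonal projection onto $E_b$. By \eqref{e:vector} and \eqref{e:nearby},
\begin{equation}\label{e:projection}
\norm{P\omega}^2\ge1-\norm{a-b}/\delta_b\qquad(a\in\Sph_{X_Q},\ \omega\in\Sph_{E_a}).
\end{equation}
For $\norm{a-b}<\delta_b$ the map $P\colon E_a\to E_b$ is thus injective, and $\dim E_a\le\dim E_b$. In any non-empty relatively open subset of $\Sph_{X_Q}$, a point $b$ that minimises the integer $\dim E_b$ therefore belongs to $U$. Hence $U$ is dense.

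Now let $b\in U$, $e\in\Sph_{E_b}$, $f\in D(b)$ and $h\in X$. For small $t>0$ put $a_t\coloneqq(b+th)/\norm{b+th}$. The injection $P\colon E_{a_t}\to E_b$ is onto, as the dimensions are equal. So there is $\omega_t\in\Sph_{E_{a_t}}$ with $P\omega_t=\norm{P\omega_t}e$. By \eqref{e:projection}, $\pair{\omega_t}e=\norm{P\omega_t}\to1$, that is, $\omega_t\to e$ as $t\searrow0$. Furthermore,
\[
1+t\pair hf\le\norm{b+th}=\pair{b+th}{Q\omega_t}\le1+t\pair h{Q\omega_t}.
\]
In the limit we obtain $\pair hf\le\pair h{Qe}$. Since $h$ is arbitrary, $f=Qe$. Thus $D(b)=\{Qe\}$.

Finally, given $h\in X$, choose $g\in\B_{X_Q^*}$ with $\pair{b+h}g=\norm{b+h}$ and set $r\coloneqq\norm{g-Qe}$. Applying \eqref{e:functional} with $\delta=\delta_b$ and $K=D(b)=\{Qe\}$, we get
\[
0\le\norm{b+h}-1-\pair h{Qe}
=\pair h{g-Qe}-(1-\pair bg)
\le\norm h\,r-\frac{\delta_br^2}4\le\frac{\norm h^2}{\delta_b}.
\]
Hence $Qe$ is the Fr\'echet derivative of the norm at $b$.
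\end{proof}

\begin{claim}
The duality mapping is cusco.
\end{claim}

\begin{proof}
Its values are non-empty, convex and compact by Claim \ref{c:face}. By \eqref{e:functional}, \eqref{e:nearby} and \eqref{e:face},
\[
\dist(f,D(b))^2\le4\norm{a-b}/\delta_b\qquad(a,b\in\Sph_{X_Q},\ f\in D(a)).
\]
An open set containing the compact set $D(b)$ contains an $\varepsilon$-neighbourhood of it for some $\varepsilon>0$. It therefore contains $D(a)$ whenever $\norm{a-b}<\delta_b\varepsilon^2/4$.
\end{proof}

This completes the proof of Theorem \ref{t:duality}.

\end{document}
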